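\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ub}{\overline{u}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The large time behavior of the Lax-Wendroff scheme\\ for systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that small localized solutions of the Lax-Wendroff and Beam-Warming schemes for a nonlinear hyperbolic system exist for all times, and we determine their decay. No viscosity is added to the scheme and no entropy is assumed for the system. Each linearly degenerate field is asymptotic to a multiple of the Green's function of the linear scheme and inherits its $n^{1/8}$ instability. Genuinely nonlinear fields decay faster than the Green's function. When all fields are genuinely nonlinear, the solution decays in $\ell^2$ like an $N$-wave and the instability disappears, up to an arbitrarily small power of $n$. The same description holds around spectrally stable stationary shocks, and we prove that all weak stationary shocks of the Lax-Wendroff scheme are spectrally stable.
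\end{abstract}
\bigskip

Sequences are indexed by $j\in\Z$. We write $\|\cdot\|_q$ for the $\ell^q$ norm and $\|\cdot\|$ for the $\ell^2$ norm. The shift is $(\tau x)_j:=x_{j-1}$, and $D:=1-\tau$. The sequence $\mathbf 1_0$ equals $1$ at $j=0$ and vanishes elsewhere. The symbol of a convolution operator $L=\sum_l c_l\tau^l$ is $\widehat L(\xi):=\sum_l c_l\,{\rm e}^{\mathbf il\xi}$. The notation $A\lesssim B$, or $A=O(B)$, means $|A|\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\section{Introduction and main results}

\subsection{Introduction}

We approximate a hyperbolic system of $d$ conservation laws $\partial_tu+\partial_xf(u)=0$ by a conservative scheme:
\begin{equation}\label{scheme}
u^{n+1}=\mathcal N(u^n):=u^n-D\,\mathcal F(u^n)\,,\qquad \mathcal F(u)_j:=F(u_{j-p},\dots,u_{j+p})\,.
\end{equation}
The functions $f$ and $F$ are smooth, $F(u,\dots,u)=f(u)$, and the fixed ratio $\Delta t/\Delta x$ is incorporated in $f$. Our main examples are the Lax-Wendroff \cite{LW} and Beam-Warming fluxes:
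\begin{align}
\mathcal F_{\rm LW}(u)_j&=\tfrac12\big(f(u_j)+f(u_{j+1})\big)-\tfrac12\,{\rm d}f\big(\tfrac{u_j+u_{j+1}}2\big)\big(f(u_{j+1})-f(u_j)\big)\,,\label{LW}\\
\mathcal F_{\rm BW}(u)_j&=f(u_j)+\tfrac12\big(1-{\rm d}f(u_j)\big)\big(f(u_j)-f(u_{j-1})\big)\,.\label{BW}
\end{align}

For the transport equation, these schemes are convolution operators $L$. In the dissipative range of the Courant number, the Green's function $\G^n:=L^n\mathbf 1_0$ satisfies:
\begin{equation}\label{green}
\|\G^n\|\asymp n^{-1/8}\,,\qquad \|\G^n\|_\infty\lesssim n^{-1/3}\,,\qquad \|\G^n\|_1\asymp n^{1/8}\,.
\end{equation}
The last relation is the weak instability of Thom\'ee \cite{Thomee} and Hedstrom \cite{Hedstrom}. Coulombel \cite{Cou} studied the oscillating wave train that causes it, with a view to the stability of discrete shocks. The second bound is \cite[Proposition 1]{Cou}.

The Lax-Wendroff scheme was designed for nonlinear systems, and one would like to know which part of \eqref{green} survives there. We answer this question for small localized perturbations of a constant state or of a stationary shock. The answer depends on the type of the characteristic fields.

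\subsection{A reminder on the nonlinear stability of difference schemes}

Strang \cite{Strang} proved that linearly stable schemes converge to smooth solutions on bounded time intervals. Beyond that regime, Majda and Osher \cite{MO} obtained entropy inequalities after adding a nonlinear viscosity to the Lax-Wendroff scheme. For the unmodified scheme applied to a system, we do not know of a published proof that a small, finitely supported perturbation of a constant state stays small.

More is known for first order schemes, which behave like viscous conservation laws. Chern \cite{Chern} showed that small solutions of the Lax-Friedrichs scheme decompose into diffusion waves. Weak discrete shocks are studied in \cite{LX,LY}, and in \cite{Michelson} for schemes of odd order on a bounded interval. Following the viscous theory \cite{ZH}, Godillon \cite{Godillon} and Coeuret \cite{Coe1} estimated the Green's function of diffusive schemes linearized at a shock, and \cite{Coe2} gives nonlinear stability for scalar equations. Stationary shocks of the Lax-Wendroff scheme were treated by Smyrlis \cite{Smyrlis} with exponential weights, and by Coulombel and Faye \cite{CF} with polynomial weights. These two works, which are the closest to ours, concern scalar equations. All characteristics then enter the shock, which absorbs the perturbation.

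For a system, or around a constant state, some waves travel forever. If the scheme is at least second order accurate, these waves are not governed by the linearized scheme. Indeed, the bulk of $\G^n$ has amplitude $n^{-3/8}$, wavelength $n^{1/4}$ and width $n^{1/2}$. In $n$ steps, a quadratic flux would displace such a wave by $n^{5/8}$, which exceeds both lengths. One should therefore not expect to close an iteration on the Green's function, and Theorem \ref{thm1} confirms that the linearized scheme predicts the wrong decay rate.

\subsection{Main results}

\begin{assumption}[at a state $u_*$]\label{hyp1}
\begin{itemize}
\item[(a)] The matrix ${\rm d}f(u_*)$ has distinct real eigenvalues $a_1,\dots,a_d$, with dual bases $(r_k)$ and $(l_k)$ of right and left eigenvectors. Near $u_*$, each field is either genuinely nonlinear or linearly degenerate.
\item[(b)] The scheme is at least second order accurate: for any smooth function $U$ with values near $u_*$, there holds $(\mathcal F-\mathcal F_{\rm LW})(U(h\,\cdot))_0=O(h^2)$ as $h\to0$.
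\item[(c)] There are scalar convolution operators $L_k$ such that ${\rm d}\mathcal N(u_*)(x\,r_k)=(L_kx)\,r_k$ for scalar sequences $x$, and $|\widehat L_k(\xi)|^2\le1-c\,\sin^4(\xi/2)$ for some $c>0$.
\end{itemize}
\end{assumption}

It follows that $\widehat L_k(\xi)=\exp(\mathbf ia_k\xi-\mathbf ic_{3,k}\xi^3-c_{4,k}\xi^4+O(\xi^5))$ with $c_{4,k}>0$. We set $\G_k^n:=L_k^n\mathbf 1_0$. Conditions (b) and (c) hold for \eqref{LW} if $0<|a_k|<1$ for all $k$, and for \eqref{BW} if $a_k\in(0,1)\cup(1,2)$. In both cases $c_{3,k}\neq0$, see \cite{Cou}. Third order schemes, for which $c_{3,k}=0$, are also allowed.

\begin{theorem}\label{thm1}
Let Assumption \ref{hyp1} hold at $u_*$, and let $\eta,\beta>0$. There exists $\eps>0$ such that, if $\|(1+|j|)(u^0-u_*)\|\le\eps$, the solution to \eqref{scheme} is defined for all $n$. Let $v^n:=u^n-u_*$ and $\sum_jv_j^0=:\sum_km_kr_k$. Then the following holds for $n\ge1$.
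\begin{itemize}
\item[(i)] $\|v^n\|\le\eta\,n^{-1/8}$.
\item[(ii)] If $c_{3,k}\ne0$ for each linearly degenerate field, then:
$$
\Big\|\,v^n-\sum_{k\ \text{\rm linearly degenerate}}m_k\,\G_k^n\,r_k\,\Big\|=o(n^{-1/8})\quad\text{as }n\to+\infty\,.
$$
\item[(iii)] If all fields are genuinely nonlinear, then $\|v^n\|\le\eta\,n^{-1/4+\beta}$ and $\|v^n\|_1\le\eta\,n^\beta$.
\end{itemize}
\end{theorem}

For the linearized scheme, the sum in (ii) would run over all fields. The rate $n^{-1/4}$ in (iii) is that of the $N$-waves of the conservation law \cite{Lax}.

A stationary shock profile is a sequence $\ub=\mathcal N(\ub)$ that converges exponentially fast to states $u^\pm$ as $j\to\pm\infty$. There are then $2d$ fields, $d$ at each end state, and we let $k$ run over all of them. A field at $u^\pm$ is \emph{outgoing} if $\pm a_k>0$, and \emph{incoming} if $\pm a_k<0$. We set $\cL:={\rm d}\mathcal N(\ub)$.

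\begin{assumption}[spectral stability]\label{hyp2}
Assumption \ref{hyp1} holds at $u^-$ and at $u^+$, and no $a_k$ vanishes. On $\ell^2$, the operator $\cL$ has no eigenvalue in $\{|z|\ge1\}\setminus\{1\}$, and $\ker(\cL-1)$ is spanned by one real sequence $V$. The vector $\sum_jV_j$ and the outgoing vectors $r_k$ form a basis of $\R^d$.
\end{assumption}

Lemma \ref{lemgap} below shows that $V$ decays exponentially, and that $\ub$ belongs to a smooth curve of profiles $\ub^{\,\delta}$ with $\ub^{\,0}=\ub$.

\begin{theorem}\label{thm2}
Let Assumption \ref{hyp2} hold, and let $\eta,\beta>0$. There exists $\eps>0$ such that, if $\|(1+|j|)(u^0-\ub)\|\le\eps$, the solution to \eqref{scheme} is defined for all $n$. Let the small numbers $\delta_\infty$ and $m_k$ be determined by:
\begin{equation}\label{masses}
\sum_j\big(u^0_j-\ub_j^{\,\delta_\infty}\big)=\sum_{k\ \text{\rm outgoing}}m_k\,r_k\,.
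\end{equation}
There is a sequence $\delta_n\to\delta_\infty$, with $|\delta_n|\le\eta$, such that $v^n:=u^n-\ub^{\,\delta_n}$ satisfies (i), (ii) and (iii), where ``field'' now means ``outgoing field''.
\end{theorem}

The first corollary shows that the decay exponents are optimal, and that the instability in \eqref{green} persists in linearly degenerate fields, in contrast with (iii).

\begin{corollary}\label{coro1}
In case (ii) of either theorem, assume that $m_k\neq0$ for some linearly degenerate field. Then $\|v^n\|\ge c\,n^{-1/8}$ and $\|v^n\|_1\ge c\,n^{1/8}$ for some $c>0$ and all large $n$. In Theorem \ref{thm1}, if $\sum_jv_j^0\neq0$, then $n^\sigma\|v^n\|$ is unbounded for every $\sigma>1/4$.
\end{corollary}

The second one removes the spectral assumption for weak shocks.

\begin{corollary}\label{coro2}
Let Assumption \ref{hyp1}(a) hold at $u_*$, with $|a_k|<1$ for all $k$ and $a_q=0$ for one genuinely nonlinear field $q$. Let $u^\pm$ be close enough to $u_*$, with $f(u^-)=f(u^+)$, and let the $q$-th eigenvalues at $u^\pm$ satisfy $a_q^+<0<a_q^-$. Then, for the Lax-Wendroff scheme \eqref{LW}, the profile equal to $u^-$ for $j\le0$ and to $u^+$ for $j\ge1$ satisfies Assumption \ref{hyp2}. Hence Theorem \ref{thm2} applies.
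\end{corollary}

For instance, the Euler equations of a polytropic gas fall under (ii), while the isentropic Euler and shallow water equations fall under (iii). We do not identify the asymptotic profile of the genuinely nonlinear waves, and we do not treat schemes whose dissipation is of order larger than four.

The proof relies on energy estimates. In Section \ref{sec2}, we rewrite the scheme as a family of coupled scalar waves. In Section \ref{sec3}, we bound their interactions with a bilinear estimate. This estimate adapts Glimm's interaction potential \cite{Glimm}, in the form of the div-curl lemma of \cite{WZ}. In Section \ref{sec4}, we prove that each wave decays. For a genuinely nonlinear wave, the only tools are the balance of mass and one entropy inequality. That one entropy is enough for Burgers' equation is known from \cite{DOW} and earlier work of Panov, and our $L^4$ bound is a relative of the estimates in \cite{GP,GJO}. Near the shock we use exponential weights as in \cite{Sattinger,Smyrlis}, and \eqref{masses} is Liu's decomposition of the mass \cite{Liu}. The corollaries are proved in Section \ref{sec5}.

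\section{Proof of the main results. I. Reduction to coupled waves}\label{sec2}

\subsection{Preliminary facts and notation}

For a sequence $x$, we let $[x]_j$ be the maximum of $|x_i|$ over $|i-j|\le p_0$. The integer $p_0$ depends only on the stencil and may increase from line to line. Plancherel's theorem gives, for $q=0,1,2$:
\begin{equation}\label{lin}
\|D^qL_k^nx\|\lesssim(1+n)^{-q/4}\min\big(\|x\|,(1+n)^{-1/8}\|x\|_1\big)\,,
\end{equation}
and summation by parts gives:
\begin{equation}\label{GN}
\|Dx\|^2\le\|x\|\,\|D^2x\|\,,\qquad\|x\|_\infty^2\lesssim\|x\|\,\|Dx\|\,,\qquad\|Dx\|_4^2\lesssim\|x\|_\infty\|D^2x\|\,.
\end{equation}
We say that a finite convolution operator \emph{has speed $a$} if it maps each polynomial $x$ of degree at most $2$ to $x(\cdot-a)$. Its adjoint then has speed $-a$. By Assumption \ref{hyp1}(b), $L_k$ has speed $a_k$.

\begin{lemma}\label{lemlin}
There exist an operator $\Lambda_k$ of speed $a_k$ and a quadratic expression $\fd_k(x)\ge0$, with $(D^2x)^2\lesssim\fd_k(x)\lesssim[D^2x]^2$, such that for any real sequence $x$:
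$$
(L_kx)^2=\Lambda_k(x^2)-\fd_k(x)+D\big(O([x][D^2x])\big)\,.
$$
\end{lemma}

\begin{proof}
By the Fej\'er-Riesz theorem, $1-|\widehat L_k|^2=c\,|\widehat D|^4+|\widehat K|^2$ for some $c>0$ and some real finite convolution operator $K$, and $\widehat K=O(\xi^2)$. Let $\fd_k:=c\,(D^2x)^2+(Kx)^2$. The quadratic expression $(L_kx)^2-x^2+\fd_k$ sums to zero whenever $x$ has finite support, so it is the image by $D$ of a quadratic expression. The squares $x_{j-1}^2,x_j^2,x_{j+1}^2$ span the quadratic forms on the plane of affine sequences. Hence any quadratic expression is a combination of these squares, up to $O([x][D^2x])$. This gives the identity for some convolution operator $\Lambda_k$. For affine $x$, it reads $\Lambda_k(x^2)=x(\cdot-a_k)^2$, so $\Lambda_k$ has speed $a_k$.
\end{proof}

A \emph{local function} is a map $x\mapsto P(x)$ such that $P(x)_j$ is a fixed smooth function of finitely many $x_{j+l}$. It is of \emph{third order} if $P(U(h\,\cdot))_0=O(h^3)$ for every smooth $U$ with small values. All sequences in the next lemma and in the next paragraph are small in $\ell^\infty$.

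\begin{lemma}\label{lemloc}
Let $P$ be a third order local function of a scalar sequence, with $P=O([x]^{q+1})$ and $q\in\{1,2\}$. There is a smooth function $c(x)=O(|x|^{q-1})$ such that:
$$
P=D\Big(c(x)(Dx)^2+O\big([x]^q[D^2x]\big)\Big)+O\big([x]^{q-1}[D^2x]^2+[Dx]^3\big)\,.
$$
\end{lemma}

\begin{proof}
We use $x$, $Dx$ and translates of $D^2x$ as coordinates, and we expand in all coordinates but the first. Up to an admissible remainder, $P$ equals:
$$
c_0(x)+c_1(x)Dx+c_2(x)(Dx)^2+\sum_l\big(b_l(x)+\tilde b_l(x)Dx\big)\,\tau^lD^2x\,,
$$
with $b_l=O(|x|^q)$ and $\tilde b_l=O(|x|^{q-1})$. Since $P$ is of third order, $c_0=c_1=c_2=\sum_lb_l=0$. The terms with $b_l$ thus combine into terms $b(x)Dy$, where $y$ is a translate of $D^2x$, and:
$$
b(x)Dy=D(b(x)y)-b'(x)\,Dx\;\tau y+O([Dx]^3)\,.
$$
We are left with terms $c(x)\,Dx\;\tau^lD^2x$, where $c=O(|x|^{q-1})$. There holds:
$$
Dx\;\tau^lD^2x=D\big(\tfrac12(Dx)^2+O([Dx][D^2x])\big)+O([D^2x]^2)\,,
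$$
and moving $c(x)$ inside $D$ costs $O([Dx]^3)$.
\end{proof}

\subsection{The wave decomposition}

Let $u_*+R_k(x)$ be the integral curve of the $k$-th eigenvector field through $u_*$, parametrized by $l_kR_k(x)=x$. Let $f_k'(x)$ be the $k$-th eigenvalue along this curve, with $f_k(0)=0$. If the field is linearly degenerate, then $f_k(x)=a_kx$ and we set $\gamma_k:=0$. Otherwise we scale $r_k$ so that $f_k(x)=a_kx+x^2+O(x^3)$, and we set $\gamma_k:=1$. Near $u_*$, we use the coordinates $\theta\in\R^d$ defined by:
\begin{equation}\label{deftheta}
u=u_*+\sum_kR_k(\theta_k)\,.
\end{equation}
For a sequence $\theta$, we introduce the following quantities, in which $p_0$ is large and fixed:
$$
I:=\sum_{i\ne l}[\theta_i][\theta_l]\,,\qquad q_i:=[D^2\theta_i]+[D\theta_i]^2\,,\qquad H:=I+\sum_i[\theta_i]\,q_i\,,
$$
$$
\fe_k:=[D\theta_k]H+H^2+[\theta_k]\sum_i[D\theta_i]\,q_i+[D\theta_k]^3+[\theta_k]^2[D\theta_k]^2+[\theta_k]^6\,,\qquad b_k:=[D^2\theta_k]+\fe_k^{1/2}\,.
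$$

\begin{proposition}\label{propwave}
In the coordinates \eqref{deftheta}, one step $\theta\mapsto\theta^\sharp$ of the scheme satisfies:
\begin{align}
\theta_k^\sharp&=L_k\theta_k-\gamma_kD\big(\theta_k^2+O(b_k)\big)+DF_k+S_k\,,\label{mass}\\
(\theta_k^\sharp)^2&=\Lambda_k(\theta_k^2)-\fd_k(\theta_k)-D\big(\tfrac43\gamma_k\theta_k^3+O([\theta_k]b_k)\big)+O(\fe_k)\,,\label{energy}
\end{align}
with $F_k\lesssim I+[\theta][D^2\theta]+[D\theta]^2$ and $S_k\lesssim I[D\theta]+[D^2\theta]^2+[D\theta]^3$.
\end{proposition}

\begin{proof}
Let $\mathcal S_k$ be the Lax-Wendroff scheme for the scalar flux $f_k$, with its linear part replaced by $L_k$. It is second order accurate, and $\mathcal S_k(x)=L_kx-\gamma_kD(x^2+O([x][Dx]+[x]^3))$. We write:
$$
\theta_k^\sharp=\mathcal S_k(\theta_k)+\sum_iP_{ki}(\theta_i)+\mathcal I_k(\theta)\,,
$$
where $P_{ki}(0)=0$ and $\mathcal I_k$ vanishes when at most one component of $\theta$ is nonzero. By Assumption \ref{hyp1}(c), $P_{ki}$ has no linear part. If $x$ is a smooth solution of $\partial_tx+\partial_yf_i(x)=0$, then $u_*+R_i(x)$ solves the system. Both schemes reproduce smooth solutions up to $O(h^3)$ in one step, so $P_{ki}$ is of third order. Lemma \ref{lemloc} applies to it with $q=1$.

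We claim that $\mathcal I_k=D(O(I))+O(I[D\theta])$. The change of variables \eqref{deftheta} has no mixed quadratic term, and the linearized scheme is diagonal. The quadratic part of $\mathcal I_k$ therefore consists of the mixed quadratic terms of $l_k\mathcal N$, which have the form $D(O(I))$. By Taylor's formula, the rest of $\mathcal I_k$ is a sum of terms $(\tau^m\theta_i)(\tau^{m'}\theta_l)\,P(\theta)$, with $i\ne l$ and $P$ a local function vanishing at $0$. Up to $O(I[D\theta])$, we may replace $P(\theta)_j$ by a function $h(\theta_j)$ with $h(0)=0$, and then the whole term by:
$$
h(\theta)\,\big(\theta_i\theta_l+\theta_i\,(\tau^{m'}-1)\theta_l+\theta_l\,(\tau^m-1)\theta_i\big)\,.
$$
The terms $h(\theta)\theta_i\theta_l$ add up to zero, because $\mathcal I_k$ vanishes on constant sequences. In the second term, setting to zero all arguments of $h$ except $\theta_i$ costs $O(I[D\theta])$. This term then reads $\tilde h(\theta_i)\,D(O([\theta_l]))$ with $\tilde h=O(\theta_i^2)$, and Leibniz' rule puts it in the required form. The third term is symmetric. The claim follows, and so does \eqref{mass}.

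We now expand the terms $D(c(\theta_i)(D\theta_i)^2)$ given by Lemma \ref{lemloc}. We obtain $\theta_k^\sharp=\mathcal S_k(\theta_k)+DF'+S'$, with $F'\lesssim H$ and $S'\lesssim I[D\theta]+\sum_i[D\theta_i]q_i\lesssim H$. Since $\mathcal S_k(\theta_k)=\theta_k+O([D\theta_k])$ and $[\theta_k][D\theta]\lesssim[D\theta_k]+I$, we get:
$$
(\theta_k^\sharp)^2=\mathcal S_k(\theta_k)^2+D(2\,\theta_kF')+O(\fe_k)\,.
$$
Let $\psi(x):=\int_0^x2yf_k'(y)\,{\rm d}y$ be the flux of the entropy $x^2$, and let:
$$
\mathcal Q(x)_j:=\tfrac12\big(\psi(x_j)+\psi(x_{j+1})\big)-\tfrac12(\psi'f_k')(x_j)(x_{j+1}-x_j)\,.
$$
Comparison with smooth solutions shows that $\mathcal S_k(x)^2-x^2+D\mathcal Q(x)$ is of third order. We subtract its quadratic part, which is of third order too, and we apply Lemma \ref{lemloc} with $q=2$. This yields:
$$
\mathcal S_k(x)^2=(L_kx)^2-D\big(\tfrac43\gamma_kx^3+O([x]^2[Dx]+[x]^4)\big)+O\big([x][D^2x]^2+[Dx]^3\big)\,.
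$$
Lemma \ref{lemlin} now gives \eqref{energy}.
\end{proof}

\subsection{The neighborhood of the shock}

In this paragraph, Assumption \ref{hyp2} holds. We set $\Z^+:=\{j\ge1\}$ and $\Z^-:=\{j\le0\}$, and on $\Z^\pm$ we decompose vectors in the eigenbasis at $u^\pm$. We can factor $1-L_k=B_kD$, where $\widehat B_k$ has no real zero because $\widehat B_k(0)=a_k$. We fix $\alpha_0>0$ such that $\ub_j-u^\pm$ (on $\Z^\pm$) and the kernels of the $B_k^{-1}$ are $O({\rm e}^{-2\alpha_0|j|})$. Let $\cY$ be the Banach space of sequences that are $O({\rm e}^{-\alpha_0|j|})$. For a small $\alpha\in(0,\alpha_0/6]$, let $\cX$ be the $\ell^2$ space in which incoming components are multiplied by ${\rm e}^{\alpha|j|}$ and outgoing components by ${\rm e}^{-\alpha|j|}$.

\begin{lemma}\label{lemgap}
There is a smooth curve $\delta\mapsto\ub^{\,\delta}\in\ub+\cY$ of stationary profiles, with $\ub^{\,0}=\ub$ and with derivative $V$ at $0$. Let $\lambda$ be a finitely supported real linear form with $\lambda(V)=1$. If $\alpha$ is small, then $\widetilde\cL:=\cL-V\lambda$ has spectral radius less than $1$ on $\cX$.
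\end{lemma}

\begin{proof}
On $\ell^2$ with the weight ${\rm e}^{-\alpha\,{\rm sgn}(a_k)j}$, the norm of $L_k$ is $\max_\xi|\widehat L_k(\xi+\mathbf i\alpha\,{\rm sgn}\,a_k)|$. This is less than $1$ for small $\alpha$: near $\xi=0$ the $\alpha$-derivative of the modulus is close to $-|a_k|$, and elsewhere $|\widehat L_k|<1$. Let $\cL_0$ be the direct sum of the compressions of the $L_k$ to their half-lines. It has norm less than $1$ on $\cX$, and $\cL-\cL_0$ is compact. Hence the spectrum of $\cL$ in $\{|z|\ge1\}$ consists of isolated eigenvalues, and $1-\cL$ is Fredholm of index $0$.

Let $x\in\cX$ satisfy $(z-\cL)x\in\cY$, with $|z|\ge1$. Let $y$ be the $k$-th component of $x$ on its half-line, extended by zero. Then $(z-L_k)y\in\cY$. Assume first that $z\ne1$. The resolvents of $L_k$ in $\ell^2$ and in the weighted space agree on $\cY$, by the Neumann series if $|z|>1$ and by continuity if $|z|=1$. Thus $x\in\ell^2$, and $z$ is not an eigenvalue on $\cX$.

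If $z=1$, we apply $B_k^{-1}$ and find $Dy\in\cY$. Thus $x$ converges at the rate ${\rm e}^{-\alpha_0|j|}$ to limits $x^\pm$, which are combinations of outgoing vectors. The same argument gives $V\in\cY$. We have $1-\cL=D\mathcal A$ with $\mathcal A:={\rm d}\mathcal F(\ub)$. Suppose that:
\begin{equation}\label{fred}
(1-\cL)x=Dg+c\,V\,,\qquad x\in\cX\,,\quad g\in\cY\,.
\end{equation}
Summing over $j$ gives ${\rm d}f(u^+)x^+-{\rm d}f(u^-)x^-=c\sum_jV_j$. By Assumption \ref{hyp2}, $c=0$ and $x^\pm=0$. Hence $x\in\cY$ and $\mathcal Ax=g$.

Taking $g=0$ shows that $1$ is an algebraically simple eigenvalue on $\cX$. The claim on $\widetilde\cL$ follows, because $\widetilde\cL V=0$ and $\widetilde\cL$ coincides with $\cL$ modulo $V$. Moreover, \eqref{fred} has a solution $(x,c)$ for each $g\in\cY$, so $\mathcal A:\cY\to\cY$ is onto, with kernel spanned by $V$. The implicit function theorem, applied to $\mathcal F(\ub+x)=\mathcal F(\ub)$, gives the curve.
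\end{proof}

We define $\delta_0:=0$, $v^n:=u^n-\ub^{\,\delta_n}$ and $\delta_{n+1}:=\delta_n+\lambda(v^n)$. The size of $v^n$ near the shock is measured by $\nu_n:=\|{\rm e}^{-\alpha|j|}v^n\|$. As long as $\delta_n$ and $\|v^n\|_\infty$ are small, Taylor's formula gives:
\begin{equation}\label{near}
v^{n+1}=\widetilde\cL\,v^n+O\big([v^n]^2+(|\delta_n|+\nu_n)\,\nu_n\,{\rm e}^{-5\alpha|j|}\big)\,.
\end{equation}
Let $v^\pm$ be the restriction of $v$ to $\Z^\pm$, extended by zero. Then:
\begin{equation}\label{far}
u^\pm+v^{\pm,n+1}=\mathcal N(u^\pm+v^{\pm,n})+g^{\pm,n}\,,\qquad g_j^{\pm,n}\lesssim{\rm e}^{-5\alpha|j|}\,\nu_n\,.
\end{equation}

The two sides are symmetric. We argue on the side $+$ and omit this superscript. We let $\theta^n$ be the coordinates \eqref{deftheta} of $u^++v^{+,n}$, with $u_*=u^+$. Then $\theta^n$ and $\theta^{n+1}$ satisfy \eqref{mass} and \eqref{energy}, with the additional terms:
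\begin{equation}\label{extra}
l_kg^n+O({\rm e}^{-4\alpha|j|}\nu_n^2)\quad\text{in \eqref{mass}}\,,\qquad O({\rm e}^{-4\alpha|j|}\nu_n^2)\quad\text{in \eqref{energy}}\,.
\end{equation}
We include the quadratic term of the first expression in $S_k$.

For $R\ge0$ we shall use the cut-off $\kappa:=(1+{\rm e}^{-3\alpha(j-R)})^{-1}$, which satisfies $0<\kappa'\le3\alpha\kappa$ and $|\kappa''|\le3\alpha\kappa'$. For $a_k<0$ and small $\alpha$, with constants independent of $\alpha$ and $R$, we thus have:
\begin{equation}\label{kappa}
\Lambda_k^*\kappa-\kappa\le-c\,\kappa'\,,\qquad\kappa'[x][D^2x]\le C\alpha^{1/2}\big(\kappa'[x]^2+\kappa[D^2x]^2\big)\,.
\end{equation}
We fix $\alpha$ so small that, after summation over $j$, the terms $O(\kappa'[x][D^2x])$ below are absorbed by a fraction of $c\,\kappa'x^2+\kappa\,\fd_k(x)$.

Theorem \ref{thm1} is proved at the same time as Theorem \ref{thm2}. In that case $\theta^n$ denotes the coordinates of $u^n$, we set $g=0$ and $\nu_n=\delta_n=0$, and every field is called outgoing.

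\subsection{The a priori bounds}

We use two choices of exponents:
$$
\beta=\tfrac1{400}\,,\ \ s=\tfrac14+2\beta\quad\text{for (i) and (ii)}\,;\qquad0<\beta\le\tfrac1{400}\,,\ \ s=\tfrac{1+\beta}2\quad\text{for (iii)}\,.
$$
In both cases $\omega:=(2+2\beta)/(3+2s)$ belongs to $(1/2,3/5)$. For $T\in\{1,2,4,\dots\}$, we set $W_k:=T^{1/2}$ if $\gamma_k=0$, and $W_k:=T^\omega$ if $\gamma_k=1$. For $T\le n\le2T$, we then set:
$$
\rho_k:=\big(W_k^2+(j-a_kn)^2\big)^{1/2},\quad\phi_k:=\rho_k^s\,\theta_k\,,\quad M:=\eta\,T^\beta,\quad E_k:=M^2W_k^{-2s},\quad E:=M^2T^{-s}.
$$
These choices give:
\begin{equation}\label{scales}
E_k\le E\le\eta^2T^{-1/4},\qquad Z:=MT^{-s}\le\eta\,T^{-1/4-\beta},\qquad E_k=\eta^2W_k^3T^{-2}\ \text{ if }\gamma_k=1\,.
\end{equation}
The norms $L^q$ are taken over the block $T\le n<2T$, $j\in\Z$. We write $\ell^q\ell^{q'}$ for the $\ell^q$ norm in $n$ of the $\ell^{q'}$ norm in $j$, and $\sup$ for the supremum over $T\le n\le2T$. The time index $n$ is often omitted. Consider the bounds, for all fields:
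\begin{gather}
\sup\|\phi_k^n\|^2+\|\rho_k^sD^2\theta_k\|_{L^2}^2+\|\rho_k^{2s}\fe_k\|_{L^1}+\gamma_k\|\rho_k^{2s-1}\theta_k^3\|_{L^1}\le M^2\,,\label{H1}\\
\sum_{T\le n<2T}\nu_n^2\le\eta^{1/4}Z^2\,,\qquad\sup|\delta_n|\le\eta\,.\label{H2}
\end{gather}

\begin{proposition}\label{propboot}
For each small enough $\eta$, there exists $\eps>0$ with the following property. For any $T_*$, if \eqref{H1} and \eqref{H2} hold for all $T\le T_*$, then they hold for all $T\le T_*$ with right hand sides divided by $2$.
\end{proposition}

Let us assume this for a moment. We fix $T_*$ and multiply the initial perturbation by $t\in[0,1]$. The left hand sides are continuous in $t$ and vanish at $t=0$, and the bounds keep the solution $O(\eta)$-close to $u_*$ or $\ub$. Hence the solution is global, and \eqref{H1}, \eqref{H2} hold for all $T$. We get $\|v^n\|\lesssim E^{1/2}=\eta\,T^{\beta-s/2}$ and, if $s>1/2$, also $\|v^n\|_1\lesssim M$. After renaming $\eta$, these are the bounds (i) and (iii).

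From now on, we assume \eqref{H1} and \eqref{H2} for $T\le T_*$. Implicit constants may depend on $\alpha$ and $\beta$, but not on $\eta$, $\eps$, $T$, $T_*$ or $R$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $T\to\infty$ for fixed $\eta$, uniformly with respect to the solution. It suffices to prove each estimate for $T\ge T_0(\eta)$: on the finitely many other blocks, its left hand side tends to $0$ with $\eps$, which is chosen last. In particular, we may assume $M\ge1$ and bound any $o(1)$ by a power of $\eta$.

By \eqref{H1} and $\rho_k\ge T^{1/2}$, we have:
\begin{equation}\label{basic}
\sup\|\theta_k^n\|+\|D^2\theta_k\|_{L^2}+\|b_k\|_{L^2}\lesssim E_k^{1/2}\,,\qquad\|D^2\phi_k\|_{L^2}+\|\rho_k^sb_k\|_{L^2}\lesssim M\,.
\end{equation}
If the field is incoming, then $\rho_k\ge c\,T$ on the support of $\theta_k$, and:
\begin{equation}\label{inc}
\sup\|\theta_k^n\|\lesssim Z=o(E_k^{1/2})\,.
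\end{equation}

\section{Proof of the main results. II. The interaction of waves}\label{sec3}

\subsection{A bilinear estimate}

For two arrays $x,y$ on a block, let $\langle x,y\rangle:=\sup_{l\in\Z}\|x\,\tau^ly\|_{L^2}$, so that $\|[x][y]\|_{L^2}\lesssim\langle x,y\rangle$. For an integer $K\ge1$, the identity $KD=1-\tau^K+\sum_{l=0}^{K-2}(K-1-l)\tau^lD^2$ gives:
\begin{equation}\label{interp}
\langle Dx,y\rangle\le2K^{-1}\langle x,y\rangle+K\langle D^2x,y\rangle\,.
\end{equation}
We call a real array $\phi$ a \emph{wave of speed $a$ and size $X$} if:
\begin{equation}\label{wave}
(\phi^{n+1})^2=\phi^2-D(a\,\phi^2+P)+Q\,,\qquad P\lesssim[\phi]\big([D\phi]+\eta[\phi]+b\big)\,,
\end{equation}
with $\sup\|\phi^n\|+\|D^2\phi\|_{L^2}+\|b\|_{L^2}+\|Q\|_{L^1}^{1/2}\lesssim X$.

\begin{lemma}\label{lembil}
Let $\phi,\psi$ be waves of speeds $a\ne a'$ and sizes $X,X'$. If $\eta$ is small, then $\langle\phi,\psi\rangle\lesssim XX'$.
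\end{lemma}

\begin{proof}
Primes refer to $\psi$. Let $J:=a\phi^2+P$ and $J':=a'\psi^2+P'$, and let $\mathcal M^n:=\sum_{i\le j}(\phi_i^n\psi_j^n)^2$, which is $O(X^2X'^2)$. From \eqref{wave} and $\|J\|_\infty\lesssim X^2$, we get:
$$
\mathcal M^{n+1}-\mathcal M^n=\sum_j\big(\phi^2\,\tau J'-J\psi^2+J\,DJ'\big)+O\big(X^2\|Q'^{\,n}\|_1+X'^2\|Q^n\|_1\big)\,.
$$
The summand differs from $(a'-a)\phi^2\psi^2$ by at most a constant times:
$$
[\phi][\psi]\,\Big(\eta[\phi][\psi]+[D\phi][\psi]+[\phi][D\psi]+b[\psi]+[\phi][b']+b[b']\Big)\,.
$$
The last three products in the parenthesis are $O(XX')$ in $L^2$, because $\ell^2\subset\ell^\infty$. Let $N:=\langle\phi,\psi\rangle$, which is finite. We sum over $n$ and use \eqref{interp}. Since the argument applies to all translates of $\psi$, we find:
$$
N^2\lesssim X^2X'^2+(\eta+K^{-1})N^2+KN\,XX'\,.
$$
It remains to fix $K$ large enough.
\end{proof}

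The array $\rho_k^{-2s}$ is a wave of speed $a_k$ and size $W_k^{1/2-2s}$. Indeed $4s>1$, and \eqref{wave} holds with $P=0$ and $Q\lesssim T^{-1}\rho_k^{-4s}$.

The array $\phi_k$ is a wave of speed $a_k$ and size $M$. To see this, let $\Omega:=\rho_k^{2s}$. Since $\Lambda_k$ has speed $a_k$, we have $\Lambda_k^*\Omega^{n+1}=\Omega^n(1+O(\rho_k^{-2}))$ and:
$$
\Omega^{n+1}\Lambda_k(\theta_k^2)=(\Lambda_k^*\Omega^{n+1})\,\theta_k^2-D\Big(a_k\phi_k^2+O\big([\phi_k][D\phi_k]+T^{-1/2}[\phi_k]^2\big)\Big)\,.
$$
We multiply \eqref{energy} by $\Omega^{n+1}$ and use $\|\theta\|_\infty\lesssim\eta$. We obtain \eqref{wave} with $b=\rho_k^s[b_k]+T^{-1/2}[\phi_k]$ and:
\begin{equation}\label{source}
\begin{aligned}
Q&=-\Omega^{n+1}\fd_k+O\big(\mathcal E_k+\Omega\,{\rm e}^{-4\alpha|j|}\nu_n^2\big)\,,\\
\mathcal E_k&:=\rho_k^{2s-2}[\theta_k]^2+\rho_k^{2s-1}\big(\gamma_k[\theta_k]^3+[\theta_k][b_k]\big)+\rho_k^{2s}\fe_k\,.
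\end{aligned}
\end{equation}
Since $\|\rho_k^{s-1}\theta_k\|_{L^2}\le W_k^s\sup\|\theta_k^n\|\le M$, there holds:
\begin{equation}\label{Ek}
\|\mathcal E_k\|_{L^1}\lesssim M\,W_k^s\sup\|\theta_k^n\|+\gamma_k\|\rho_k^{2s-1}\theta_k^3\|_{L^1}+\|\rho_k^{2s}\fe_k\|_{L^1}\,.
\end{equation}
Thus $\|Q\|_{L^1}\lesssim M^2$, as required. Lemma \ref{lembil} now gives, for $i\ne k$:
\begin{equation}\label{bil}
\langle\phi_i,\phi_k\rangle\lesssim M^2\,,\qquad\langle\rho_i^{-2s},\phi_k\rangle\lesssim T^{1/4-s}M\,.
\end{equation}

\subsection{The interaction estimate}

\begin{lemma}\label{lemsmooth}
There holds $\sup\|D\theta^n\|\lesssim E^{2/3}$ and $\sup\|\theta^n\|_\infty\lesssim E^{7/12}$.
\end{lemma}

\begin{proof}
By \eqref{far}, we have $l_kv^{n+1}=L_k(l_kv^n)+D(O([v^n]^2))+l_kg^n$. We use Duhamel's formula over the last $m:=\lceil E^{-2/3}\rceil\le T/2$ steps. By \eqref{lin}:
$$
\|Dv^n\|\lesssim m^{-1/4}E^{1/2}+m^{1/2}E+m^{1/4}Z\lesssim E^{2/3}\,,
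$$
where we used $Z=E/M\le E$. We conclude with $|D\theta|\lesssim|Dv|$ and \eqref{GN}.
\end{proof}

\begin{proposition}\label{propint}
For each field there holds:
$$
\|\rho_k^{2s}\fe_k\|_{L^1}\lesssim\eta M^2\,,\qquad\|I\|_{L^2}\lesssim E\,T^{-s/2}\,,\qquad\|F_k\|_{L^2}+\|S_k\|_{L^1}\lesssim E\,.
$$
If $\gamma_k=1$, then moreover $\|\fe_k\|_{L^1}=o(E_k)$.
\end{proposition}

\begin{proof}
Let $\psi_k:=\rho_k^s[D\theta_k]\lesssim[D\phi_k]+T^{-1/2}[\phi_k]$. We sort the terms of $\fe_k$ into three groups.

\emph{Terms that involve $\theta_k$ only.} By \eqref{GN} and \eqref{basic}:
$$
\|\theta_k\|_{\ell^8\ell^\infty}+\|D\theta_k\|_{\ell^{8/3}\ell^\infty}\lesssim E_k^{1/2}\,,\qquad\|\psi_k\|_{\ell^4\ell^2}\lesssim M\,.
$$
Let $\eta_k:=T^{1/8}E_k^{1/2}$. Then $\eta_k\le\eta$, and $\eta_k=o(1)$ if $\gamma_k=1$. H\"older's inequality in time gives:
\begin{equation}\label{self}
\|[\theta_k]\psi_k\|_{L^2}+\|[\theta_k]^2[\phi_k]\|_{L^2}\lesssim\eta_kM\,,\qquad\|[D\theta_k]\psi_k^2\|_{L^1}\lesssim\eta_kM^2\,.
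\end{equation}
In particular $\|\rho_k^sq_k\|_{L^2}\lesssim M$. The terms $[\theta_k][D\theta_k]q_k$, $[D\theta_k]^3$, $[\theta_k]^2[D\theta_k]^2$ and $[\theta_k]^6$ thus contribute $O(\eta_kM^2)$ to $\|\rho_k^{2s}\fe_k\|_{L^1}$.

\emph{Terms that involve $I$.} For $i\ne l$ we have $\rho_i+\rho_l\asymp T+|j|$. With $\mathbb I:=\sum_{i\ne l}[\phi_i][\phi_l]$, it follows that:
\begin{equation}\label{Iweight}
I\lesssim T^{-3s/2}\,\mathbb I\,,\qquad\rho_k^sI\lesssim\Big(T^{-s}+\sum_{i\ne k}\rho_i^{-s}\Big)\,\mathbb I\,.
\end{equation}
By \eqref{bil}, $\|\mathbb I\|_{L^2}\lesssim M^2$. This gives the bound on $\|I\|_{L^2}$, and also $\|\rho_k^sI\|_{L^2}\lesssim E^{1/2}M=o(M)$. For the term $[D\theta_k]I$, we first note that $T^{-s}\|\psi_k\|_{L^2}\lesssim T^{1/4}Z=o(1)$. Next, for $i\ne k$, summation by parts and \eqref{bil} give:
$$
\|\rho_i^{-s}\psi_k\|_{L^2}^2\lesssim\big\|\rho_i^{-2s}[\phi_k]\big([D^2\phi_k]+T^{-1/2}[\phi_k]\big)\big\|_{L^1}\lesssim T^{1/4-s}M^2\le\eta^2\,.
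$$
Hence $\|\rho_k^{2s}[D\theta_k]I\|_{L^1}\lesssim\eta M^2$. For small $c$, the region $\rho_k\le c\,T$ contributes only $o(M^2)$, because the parenthesis in \eqref{Iweight} is $O(T^{-s})$ there.

\emph{The remaining terms.} We have $\rho_k\lesssim T^{1/2}\rho_i$, hence $\|\rho_k^sq_i\|_{L^2}\lesssim T^{s/2}M$ for all $i$. We also have $ME^{1/48}\le T^{\beta-1/192}=o(1)$. By Lemma \ref{lemsmooth}:
$$
\|\rho_k^s[\theta_i]q_i\|_{L^2}\lesssim E^{7/12}\,T^{s/2}M=M^2E^{1/12}=o(M)\,,
$$
which completes the estimate of $H^2$. We are left with $([D\theta_k][\theta_i]+[\theta_k][D\theta_i])\,q_i$ for $i\ne k$. By \eqref{bil}, Lemma \ref{lemsmooth} and \eqref{GN}, we have $\langle\phi_k,\theta_i\rangle\lesssim ME^{1/2}$, $\langle D^2\phi_k,\theta_i\rangle\lesssim ME^{7/12}$, and:
$$
\langle\phi_k,D^2\theta_i\rangle^2\lesssim M^{3/2}E^{1/3}\sum_n\|D^2\phi_k^n\|^{1/2}\|D^2\theta_i^n\|^{3/2}\lesssim M^2E^{13/12}\,.
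$$
We apply \eqref{interp} with $K=\lceil E^{-1/48}\rceil$ and obtain:
$$
\|\psi_k[\theta_i]\|_{L^2}+\|[\phi_k][D\theta_i]\|_{L^2}\lesssim ME^{1/2+1/48}\,.
$$
These terms therefore contribute $O(M^3E^{1/48})=o(M^2)$.

This proves the weighted bound. If $\gamma_k=1$, the region $\rho_k\le c\,T$ contributes $o(M^2)$ to it, so that $\|\fe_k\|_{L^1}\le o(E_k)+O(Z^2)=o(E_k)$. Finally, \eqref{GN} and \eqref{self} give:
$$
\|F_k\|_{L^2}\lesssim\|I\|_{L^2}+E\lesssim E\,,\qquad\|S_k\|_{L^1}\lesssim T^{1/4}E^{1/2}\|I\|_{L^2}+E+Z^2\lesssim E\,.\qedhere
$$
\end{proof}

\section{Proof of the main results. III. The decay of each wave}\label{sec4}

\subsection{Genuinely nonlinear waves}

The argument is best seen on Burgers' equation $\partial_t\theta+\partial_x\theta^2=0$. Let $\partial_xw=\theta$ and $\partial_tw=-\theta^2$. For $\Psi\ge0$, the entropy inequality for $\theta^2$ gives:
$$
\frac{\rm d}{{\rm d}t}\int\Psi(w)\,\theta^2\le\frac13\int\Psi'(w)\,\theta^4\,,\qquad\text{while}\qquad\frac{\rm d}{{\rm d}t}\int\Phi(w)=-\int\Phi'(w)\,\theta^2\,.
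$$
With $\Psi$ nonincreasing, the first relation keeps the energy out of the region where $w$ is very negative. The second one bounds the time integral of the energy in the other region.

\begin{proposition}\label{propgnl}
If $\gamma_k=1$, then $\|\rho_k^{2s-1}\theta_k^3\|_{L^1}\lesssim\eta^{1/2}M^2$ and $\sup\|\theta_k^n\|^2\lesssim\eta^2E_k$.
\end{proposition}

\begin{proof}
We drop the index $k$, except in $E_k$. The region $\rho\ge T^{9/10}$ contributes $O(T^{1/10}E^{1/2}M^2)=o(M^2)$ to the first quantity. Together with \eqref{inc}, this settles the case of an incoming field. We now assume that the field is outgoing.

In this proof, $b$ denotes any nonnegative array with $\|b\|_{L^2}\lesssim E_k^{1/2}$ on each block. Examples are $b_k$, $[\theta][D\theta]$, $T^{-1/2}[\theta]$ and, since $E=o(E_k^{1/2})$, also $|F_k|$. By Proposition \ref{propint}, the equations read:
\begin{align}
\theta^{n+1}&=L\theta-D\big(\theta^2+O(b)\big)+S+lg\,,&&\|S\|_{L^1}\lesssim1\,,\label{g1}\\
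(\theta^{n+1})^2&=\Lambda(\theta^2)-\fd-D\big(\tfrac43\theta^3+O([\theta]b)\big)+e\,,&&\|e\|_{L^1}=o(E_k)\,.\label{g2}
\end{align}

\emph{Step 1: the potential and the weighted energy.} For $W\le Y\le T^{9/10}$, let:
$$
\chi_j^n:=1/\cosh\big((j-an)/Y\big)\,,\qquad w_j^n:=\sum_{i\le j}\chi_i^n\theta_i^n\,,\qquad m:=(YE_k)^{1/2}\,.
$$
Then $\|w\|_\infty\lesssim m$. By \eqref{scales}:
\begin{equation}\label{mY}
m\ge\eta\,W^2/T\to+\infty\,,\qquad TE_k/Y\le m\,,\qquad mT/Y^2=\eta\,(W/Y)^{3/2}\,.
\end{equation}
The coefficients of $L$ satisfy $\sum_lc_l(l-a)=\sum_lc_l(l-a)^2=0$. A Taylor expansion of $\chi$ thus gives:
$$
\chi^{n+1}L\theta=L(\chi\theta)+O\big(\chi[D^2\theta]/Y+\chi[\theta]/Y^2\big)=L(\chi\theta)+O(\chi b/Y)\,.
$$
We multiply \eqref{g1} by $\chi^{n+1}$ and sum over $i\le j$. We find $w^{n+1}=\widetilde w+O(\sigma_n)$, where:
$$
\widetilde w=Lw-\chi\big(\theta^2+O(b)\big)\,,\qquad\sigma_n:=\sum_j\big(|\chi'|\theta^2+\chi b/Y+|S|+\chi|g|\big)\,.
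$$
Here $\chi'$ is the derivative with respect to $j$. Both $Y|\chi'|$ and $1-\chi^2$ are $O((\rho/Y)^{1/2})$. Since $2s\ge1/2$, \eqref{H1} gives:
\begin{equation}\label{tail}
\sum_j\big(Y|\chi'|+1-\chi^2\big)\,\theta^2\lesssim(W/Y)^{1/2}E_k\,.
\end{equation}
The term $\chi|g|$ has sum $O({\rm e}^{-cT/Y})$, because $a\ne0$ in the presence of a shock. Therefore:
\begin{equation}\label{sigma}
\sum_{T\le n<2T}\sigma_n\lesssim(W/Y)^{1/2}\,TE_k/Y+(TE_k/Y)^{1/2}+1\lesssim m\,.
\end{equation}

Let $h\ge1$, and let $\Psi$ satisfy $|\Psi|+h|\Psi'|+h^2|\Psi''|\lesssim1$ on an interval that contains the values of $w$ and $\widetilde w$. We set $\mathcal A^n:=\sum_j\chi\Psi(w)\theta^2$ and $\widetilde\Omega:=\chi^{n+1}\Psi(\widetilde w)$. By \eqref{g2}:
$$
\mathcal A^{n+1}=\sum_j\Big((\Lambda^*\widetilde\Omega)\,\theta^2+(\widetilde\Omega_{j+1}-\widetilde\Omega_j)\big(\tfrac43\theta^3+O([\theta]b)\big)+\widetilde\Omega\,(e-\fd)\Big)+O(\sigma_nE_k/h)\,.
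$$
The operator $\Lambda^*L$ has speed $0$, so $(\Lambda^*L-1)w=O([D^3w])=O(\chi b)$. For bounded $l$, we therefore have:
\begin{gather*}
\Lambda^*\widetilde w-w=-\chi\big(\theta^2+O(b)\big)\,,\qquad\widetilde w_{j+l}-w_j=O\big(\chi([\theta]+b)\big)\,,\\
\widetilde w_{j+1}-\widetilde w_j=\chi\big(\theta+O([D\theta]+b)\big)\,.
\end{gather*}
We expand $\Psi$ at $w_j$, and we use $\Lambda^*\chi^{n+1}=\chi(1+O(Y^{-3}))$ and $b\lesssim1$. This yields:
\begin{align*}
\Lambda^*\widetilde\Omega&=\chi\Psi(w)-\chi^2\Psi'(w)\,\theta^2+O\big(\chi/Y^3+\chi^2b/h+\chi^2[\theta]^2/h^2\big)\,,\\
\widetilde\Omega_{j+1}-\widetilde\Omega_j&=\chi^2\Psi'(w)\,\theta+O\big(\chi/Y+\chi^2([D\theta]+b)/h+\chi^2[\theta]^2/h^2\big)\,.
\end{align*}
We arrive at the identity:
\begin{equation}\label{A}
\mathcal A^{n+1}-\mathcal A^n=\tfrac13\sum_j\chi^2\Psi'(w)\,\theta^4-\sum_j\widetilde\Omega\,\fd+O(\mathcal R^n)\,,
\end{equation}
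$$
\mathcal R^n:=\sum_j\Big(\frac\chi Y\big([\theta]^3+[\theta]b\big)+\frac{\chi^2}h\big([\theta]^2b+[\theta]b^2\big)+\frac{\chi^2}{h^2}[\theta]^4+|e|\Big)+\frac{\sigma_nE_k}h\,.
$$
With $N:=\|\chi\theta^2\|_{L^2}$, and since $T^{1/2}/Y$ and $\|\theta\|_\infty$ are $o(1)$, we have:
\begin{equation}\label{R}
\sum_{T\le n<2T}\mathcal R^n\lesssim\frac{\|\chi\theta^3\|_{L^1}}Y+\frac{NE_k^{1/2}}h+\frac{N^2}{h^2}+\frac{E_k}h\sum_{T\le n<2T}\sigma_n+o(E_k)\,.
\end{equation}

\emph{Step 2: the cubic term.} We take $\Psi(w)=w/m$ and $h=m$, and we sum \eqref{A} over the block. Both $\mathcal A^n$ and $\|\fd\|_{L^1}$ are $O(E_k)$, and $\|\chi\theta^3\|_{L^1}\le N(TE_k)^{1/2}$. Hence:
$$
N^2/m\lesssim E_k+N(TE_k)^{1/2}/Y+NE_k^{1/2}/m+N^2/m^2\,.
$$
By \eqref{mY}, this implies:
\begin{equation}\label{L4}
N^2\lesssim m\,E_k\,.
\end{equation}
The contribution of the region $Y\le\rho\le2Y$ to $\|\rho^{2s-1}\theta^3\|_{L^1}$ is then at most a constant times:
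$$
Y^{s-1}N\,T^{1/2}M\lesssim(Y/W)^s\,(mT/Y^2)^{1/2}M^2=\eta^{1/2}(Y/W)^{s-3/4}M^2\,.
$$
Since $s<3/4$, we can sum over $Y=W,2W,4W,\dots$ The first claim follows.

\emph{Step 3: the decay.} We fix a large $T$, and we choose:
$$
Y:=\eta^{-8}W\,,\qquad h:=\eta^2\,TE_k/Y\,,\qquad n_0:=T/K\,,
$$
where $K$ is a power of $2$ that will depend only on $\eta$. We use Step 1, with these values of $Y$ and $h$, on all blocks $T'\in[n_0,T/2]$. Primes denote the values of $M$, $W$, $E_k$, $\rho$ on the block $T'$. Since $\omega>1/2$, the quantities $M'$, $W'E_k'$, $T'E_k'$ and $T'W'^{1/2}E_k'^2$ are multiples of positive powers of $T'$. Their sums over $T'$ are thus bounded by a constant, independent of $K$, times their values at $T$.

On the first block $T'=n_0$, we have:
$$
\|w^{n_0}\|_\infty\le M'\|\chi\rho'^{-s}\|\lesssim M'\big(Y^{1/2-s}+W'^{1/2-s}\big)\le C(\eta)\big(K^{-\beta}+K^{1-2\omega}\big)\,h\,.
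$$
We fix $K$ so that $\|w^{n_0}\|_\infty\le h$. Let $\Psi$ be nonincreasing, equal to $1$ on $(-\infty,-2h]$ and to $0$ on $[-h,+\infty)$. Then $\mathcal A^{n_0}=0$, and the two explicit terms on the right of \eqref{A} are nonpositive.

We now add the bounds \eqref{R} over $T'$. For fixed $\eta$ and $K$, the numbers $h$, $m$ and $T'E_k'/Y$ are all of order $W^2/T\to\infty$. By \eqref{L4}, the two terms that contain $N$ are $o(E_k)$. By \eqref{H1}, the cubic term contributes at most a constant times:
$$
\sum_{T'}\big(M'^2Y^{-2s}+W'E_k'/Y\big)\lesssim(W/Y)^{1/2}E_k=\eta^4E_k\,.
$$
By \eqref{sigma}, the term with $\sigma_n$ contributes $O((W/Y)^{1/2}\,TE_k^2/(hY))+o(E_k)=O(\eta^2E_k)$. Therefore:
\begin{equation}\label{low}
\sum_j\chi\,\Psi(w)\,\theta^2\lesssim\eta^2E_k\qquad\text{for }n_0\le n\le T\,.
\end{equation}

Let $\Phi\ge0$ be the primitive of $1-\Psi$ that vanishes at $-2h$, and let $\mathcal B^n:=\sum_j\chi\Phi(w)$. Then $\mathcal B^{n_0}\lesssim hY=\eta^2TE_k$. Expanding $\Phi$ at $w_j$ gives:
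$$
\Phi(\widetilde w)=L\,\Phi(w)-\chi\,\Phi'(w)\,\theta^2+O\big(\chi b+[\theta]^2/h\big)\,.
$$
We multiply by $\chi^{n+1}$ and use $L^*\chi^{n+1}=\chi(1+O(Y^{-3}))$ and $h\le Y$. We obtain:
$$
\mathcal B^{n+1}-\mathcal B^n=-\sum_j\chi^2\Phi'(w)\,\theta^2+O\big(Y\sigma_n+\|\chi b\|_1+\|\theta\|^2/h+\|\Phi(w)\|_\infty/Y^2\big)\,.
$$
Let us sum over $n_0\le n<T$. By \eqref{sigma}, the first error gives $O(\eta^4TE_k)+o(TE_k)$. Up to constants that depend on $\eta$, the other three give $(TYE_k)^{1/2}$, $TE_k/h$ and $1$, all of which are $o(TE_k)$. Since $\mathcal B^T\ge0$ and $\Phi'+\Psi=1$, we deduce with \eqref{low} that:
$$
\sum_{n_0\le n<T}\ \sum_j\chi^2\theta^2\lesssim\eta^2\,TE_k\,.
$$
By \eqref{tail}, there is thus an $n\in[T/2,T)$ with $\|\theta^n\|^2\lesssim\eta^2E_k$. Summing \eqref{g2} over $j$ shows that $\|\theta\|^2$ increases by at most $o(E_k)$ from this time up to time $2T$.
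\end{proof}

\subsection{The mass carried by each field}

This paragraph concerns Theorem \ref{thm2} only. For a field at $u^\pm$, let $\mu_k^n:=\sum_jl_kv_j^{\pm,n}$. By \eqref{far}:
\begin{equation}\label{dmu}
\mu_k^{n+1}-\mu_k^n=\sum_jl_kg_j^n=O(\nu_n)\,.
\end{equation}
By Assumption \ref{hyp2}, the map $(\delta,(m_k))\mapsto\sum_j(\ub_j^{\,\delta}-\ub_j)+\sum_{k\text{ outgoing}}m_kr_k$ is a bi-Lipschitz diffeomorphism for $\delta$ small and $(m_k)\in\R^{d-1}$. Thus \eqref{masses} defines $\delta_\infty$ and the $m_k$, which are $O(\eps)$. The scheme conserves $\sum_j(u^n_j-\ub_j)$, so that:
\begin{equation}\label{Delta}
\Delta_n:=|\delta_n-\delta_\infty|+\sum_{k\text{ outgoing}}|\mu_k^n-m_k|\lesssim\sum_{k\text{ incoming}}|\mu_k^n|\,.
\end{equation}

\begin{proposition}\label{propmass}
There holds $\sum_{T\le n<2T}\Delta_n^2\lesssim\eta^4T^{1/2}$ and $\sup\Delta_n^2\lesssim\eta^3T^{-\beta}$.
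\end{proposition}

\begin{proof}
We fix an incoming field $k$ at $u^+$, and we now set $w_j:=-\sum_{i>j}l_kv_i^+$. Then $w_j=-\mu_k$ for $j\le0$. We use the cut-off $\kappa$ with $R=0$. By \eqref{far}:
$$
w^{n+1}=L_kw+G\,,\qquad G\lesssim[\theta]^2+\min(1,{\rm e}^{-5\alpha j})\,\nu_n\,.
$$
On the block $T$, let $P_T:=\|\kappa([w]|G|+G^2)\|_{L^1}$ and:
$$
X_T^2:=\sup\|\sqrt\kappa\,w^n\|^2+\|\kappa'w^2+\kappa(D^2w)^2\|_{L^1}+P_T\,.
$$
Hardy's inequality gives $\|\sqrt\kappa\,w^1\|\lesssim\eps$. We square the equation, apply Lemma \ref{lemlin} and multiply by $\kappa$. After summation, \eqref{kappa} gives:
\begin{equation}\label{XT}
X_T^2\lesssim\eps^2+\sum_{T'\le T}P_{T'}\,.
\end{equation}
Before summation, the same identity shows that $\sqrt\kappa\,w$ is a wave of speed $a_k$ and size $X_T$. In \eqref{wave}, one takes $b=\sqrt{\kappa'}[w]+\sqrt\kappa[D^2w]$, and $Q\lesssim b^2+\kappa([w]|G|+G^2)$.

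Let $\Xi:=\eta^2T^{1/4}$. For $i\ne k$, Lemma \ref{lembil} gives:
$$
\|\kappa[w][\theta_i]^2\|_{L^1}\lesssim\langle\sqrt\kappa\,w,\theta_i\rangle\,\|\theta_i\|_{L^2}\lesssim X_T\,E\,T^{1/2}\le X_T\,\Xi\,.
$$
By \eqref{inc} and Lemma \ref{lemsmooth}, $\|Dw\|\lesssim\|\theta_k\|+\|\theta\|_\infty\|\theta\|\lesssim Z$. Hence:
\begin{equation}\label{wsup}
\sup\|w^n\|_\infty^2\lesssim X_T\,Z\,,
\end{equation}
and $\|[w][\theta_k]^2\|_{L^1}\lesssim X_T^{1/2}Z^{5/2}T\le X_T^{1/2}\Xi^{3/2}$ for large $T$. Since $\kappa\min(1,{\rm e}^{-5\alpha j})\lesssim\kappa'$, the other terms in $P_T$ are $O(X_TZ+Z^2+TE^2)$. Altogether:
$$
P_T\lesssim X_T\,\Xi+X_T^{1/2}\,\Xi^{3/2}+\Xi^2\,.
$$
By \eqref{XT}, the finite number $x:=\max_{T\le T_*}X_T/\Xi$ satisfies $x^2\lesssim1+x$. Thus $X_T\lesssim\Xi$. Since $w_0=-\mu_k$, the result follows from \eqref{Delta} and \eqref{wsup}.
\end{proof}

\subsection{Linearly degenerate waves}

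Outgoing linearly degenerate fields occur only with the first choice of exponents, for which $E_k=E=\eta^2T^{-1/4}$.

\begin{proposition}\label{propld}
If $\gamma_k=0$, then $\sup\|\theta_k^n\|^2\lesssim\eta\,E_k$.
\end{proposition}

\begin{proof}
By \eqref{inc}, we may assume that the field is outgoing. By \eqref{far} and \eqref{dmu}, we can write $l_kg^n=(\mu_k^{n+1}-\mu_k^n)\mathbf 1_0+D\widetilde g^{\,n}$ with $\|\widetilde g^{\,n}\|_1\lesssim\nu_n$. Hence:
$$
\theta_k^{n+1}=L_k\theta_k+S_k+D(F_k+\widetilde g\,)+(\mu_k^{n+1}-\mu_k^n)\,\mathbf 1_0\,,
$$
where the last term is absent in Theorem \ref{thm1}. We use Duhamel's formula at a time $n\in[T,2T]$, together with \eqref{lin}. The data at time $1$ contribute $O(\eps T^{-1/8})$. Let $T'\le T$ be a block.

The source $S_k$ on this block has $L^1$ norm $O(\eta^2T'^{-1/4})$. Distinguishing the cases $T'\le T/4$ and $T'\ge T/2$, we see that it contributes:
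\begin{equation}\label{c1}
O\big(\eta^2\,T'^{-1/8}\,T^{-1/8}\big)\,.
\end{equation}

Consider a flux $F$ on this block such that $\|F\|_{L^2}\le A\,T'^{-3/8}$ or $\|F\|_{\ell^2\ell^1}\le A\,T'^{-1/4}$. By the Cauchy-Schwarz inequality in time, $DF$ contributes:
\begin{equation}\label{c2}
O\big(A\,(T'/T)^{1/8}\,T^{-1/8}\big)\,.
\end{equation}
The part of $F_k$ bounded by $I$ is of the first kind, and $\widetilde g$ is of the second kind, both with $A=o(1)$. The part of $F_k$ bounded by $[\theta][D^2\theta]+[D\theta]^2$ is of the second kind with $A\lesssim\eta^2$, by \eqref{GN}.

For the point source, we use the bound:
\begin{equation}\label{carleson}
\Big\|\sum_mc_mL_k^m\mathbf 1_0\Big\|^2\lesssim\sum_m|c_m|^2\,.
\end{equation}
Indeed, $\widehat L_k'(0)\ne0$ and $|\widehat L_k|<1$ away from $0$. The image of the Lebesgue measure under $\widehat L_k$ therefore gives a mass $O(r)$ to each disk of radius $r$ centered on the unit circle. By Carleson's theorem \cite[Chapter II]{Garnett}, the Hardy space $H^2$ embeds in $L^2$ of such a measure, and \eqref{carleson} follows from Plancherel's theorem.

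With a piecewise linear partition of unity, we split $\mu_k^n-m_k$ into pieces $\mu_{T'}^n$ supported in $T'/2\le n\le2T'$. The piece $T'=1$ is treated with the data. For the other pieces, Proposition \ref{propmass} and \eqref{dmu} give:
$$
\sum_n|\mu_{T'}^n|^2\lesssim\eta^4T'^{1/2}\,,\qquad\sum_n|\mu_{T'}^{n+1}-\mu_{T'}^n|^2\lesssim\eta^2T'^{-1/2-2\beta}\,.
$$
By \eqref{carleson}, the contribution of one piece is $O(\eta T'^{-1/4-\beta})$ at all times. For $n\ge4T'$, it equals $(L_k-1)\sum_m\mu_{T'}^mL_k^{n-1-m}\mathbf 1_0$, which is $O(\eta^2T'^{1/4}n^{-1/4})$ by \eqref{lin} and \eqref{carleson}. We use the geometric mean of the two bounds if $n\ge4T'$, and the first bound otherwise. The contribution is then:
\begin{equation}\label{c3}
O\big(\eta^{3/2}\,T'^{-\beta/2}\,T^{-1/8}\big)\,.
\end{equation}
Summing \eqref{c1}, \eqref{c2} and \eqref{c3} over $T'$ gives $\|\theta_k^n\|\lesssim\eta^{3/2}T^{-1/8}$.
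\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{propboot}]
Propositions \ref{propgnl} and \ref{propld} give $W_k^s\sup\|\theta_k^n\|\lesssim\eta^{1/2}M$ for every field. By \eqref{Ek} and Propositions \ref{propint} and \ref{propgnl}, we get $\|\mathcal E_k\|_{L^1}\lesssim\eta^{1/2}M^2$. We sum the identity \eqref{wave}, \eqref{source} for $\phi_k$ over $j$, and over the successive blocks. From one block to the next, the weight $\rho_k^{2s}$ increases by $O(W_k^{2s})$, which costs $O(\eta M^2)$. Since $M$ grows geometrically, \eqref{H2} gives:
$$
\sup\|\phi_k^n\|^2+\|\rho_k^sD^2\theta_k\|_{L^2}^2\lesssim\eta^{1/4}M^2\,.
$$
For small $\eta$, this improves \eqref{H1}. The bound on $\delta_n$ is improved by Proposition \ref{propmass}. It remains to estimate $\nu_n$.

Let $k$ be an incoming field at $u^+$, and let $R\ge1$ be an integer. We repeat the last computation with the weight $\kappa\Omega$ instead of $\Omega=\rho_k^{2s}$. By \eqref{kappa}:
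$$
\Lambda_k^*(\kappa\,\Omega^{n+1})-\kappa\,\Omega^n\le-\tfrac c2\,\kappa'\Omega+O(\rho_k^{-2}\Omega)\,.
$$
The new errors are $\kappa'\Omega\,([\theta_k]^3+[\theta_k][D^2\theta_k]+[\theta_k]\fe_k^{1/2})$. Up to $O(\mathcal E_k)$, they are absorbed by $\kappa'\Omega\theta_k^2$ and $\kappa\Omega\fd_k$. Moreover $\sum_j\kappa\Omega\,{\rm e}^{-4\alpha|j|}\lesssim{\rm e}^{-3\alpha R}T^{2s}$, and $\kappa'\Omega\ge c\,T^{2s}$ at $j=R$. We thus obtain, for every $R\ge1$:
\begin{equation}\label{trace}
\sum_{T\le n<2T}|(\theta_k^n)_R|^2\lesssim\big(\eta^{1/2}+{\rm e}^{-3\alpha R}\eta^{1/4}\big)Z^2\,,
\end{equation}
and a similar bound on the other side of the shock.

Now let $R$ be large, and let $\Pi$ multiply the incoming components by $\min(1,{\rm e}^{-2\alpha(|j|-R)})$. Then:
$$
\|{\rm e}^{-\alpha|j|}x\|\lesssim\|\Pi x\|_\cX\lesssim{\rm e}^{2\alpha R}\|{\rm e}^{-\alpha|j|}x\|\,.
$$
We apply $\Pi$ to \eqref{near}. The remainder is $O({\rm e}^{2\alpha R}\eta\,\nu_n)$ in $\cX$. The commutator of $\Pi$ with $\widetilde\cL-\cL_0$, applied to $v^n$, is supported in $|j|\ge R-p_0$ and is $O({\rm e}^{-5\alpha|j|}\nu_n)$. Its norm in $\cX$ is thus $O({\rm e}^{-4\alpha R}\nu_n)$. The commutator with $\cL_0$ involves only the incoming components $l_kv=\theta_k+O(|\theta|^2)$ at $|j|\ge R-p_0$. Its norm is $O(t_n+{\rm e}^{2\alpha R}\eta\,\nu_n)$, where:
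$$
t_n^2:=\sum_{k\text{ incoming}}\ \sum_{|j|\ge R-p_0}{\rm e}^{4\alpha R-2\alpha|j|}\,|(\theta_k^n)_j|^2\,.
$$
By Lemma \ref{lemgap}, there is $\varrho<1$, independent of $R$, such that:
$$
\nu_n\lesssim{\rm e}^{2\alpha R}\eps\,\varrho^n+\sum_{m<n}\varrho^{n-m}\Big(t_m+\big({\rm e}^{-4\alpha R}+{\rm e}^{2\alpha R}\eta\big)\nu_m\Big)\,.
$$
We use Young's inequality, \eqref{H2}, and \eqref{trace} at each $|j|\ge R-p_0$. We get:
$$
\sum_{T\le n<2T}\nu_n^2\lesssim\big({\rm e}^{-\alpha R}+{\rm e}^{4\alpha R}\eta^{1/4}\big)\,\eta^{1/4}Z^2\,.
$$
We choose $R$ large, then $\eta$ small, and finally $\eps$ small. This improves \eqref{H2}.
\end{proof}

We have proved (i) and (iii), and Proposition \ref{propmass} gives $\delta_n\to\delta_\infty$.

\begin{proof}[Proof of (ii)]
Let $\Gamma_k^n:=m_k\G_k^n$ for outgoing linearly degenerate fields, and $\Gamma_k^n:=0$ for the other fields. Let $\zeta:=\theta-\Gamma$ and $\ell:=\limsup n^{1/8}\|\zeta^n\|$, which is finite. Genuinely nonlinear fields and incoming fields do not contribute to $\ell$, by \eqref{basic}, $\omega>1/2$ and \eqref{inc}.

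For the other fields, we return to the proof of Proposition \ref{propld}. The data, each block of $S_k$, and each piece $\mu_{T'}$ give, for large $n$, a term $L_k^{n-n_1}x$ with $x\in\ell^1$. By Plancherel's theorem, such a term equals $(\sum_jx_j)\,\G_k^n+o(n^{-1/8})$ in $\ell^2$. The bounds \eqref{c1} and \eqref{c3} are summable, so these terms add up to $m\,\G_k^n+o(n^{-1/8})$, where $m=\lim_n\sum_j(\theta_k^n)_j$. Since $\theta_k=l_kv+O(|\theta|^2)$, conservation of mass (for Theorem \ref{thm1}) or Proposition \ref{propmass} (for Theorem \ref{thm2}) gives $m=m_k$.

By \eqref{c2}, the fluxes with $A=o(1)$ do not contribute to $\ell$. The remaining flux is bounded by a constant times:
$$
\big([\Gamma][D^2\theta]+[D\Gamma]^2\big)+\big([\zeta][D^2\theta]+[D\zeta]^2\big)\,.
$$
Since $c_{3,k}\ne0$, we have $\|\Gamma^n\|_\infty\lesssim n^{-1/3}$ by \cite[Proposition 1]{Cou}. By \eqref{GN}, the first parenthesis is then $O(T^{-1/3-1/8})=o(T^{-3/8})$ in $L^2$. The second one is $O(\eta\,(\ell+o(1))\,T^{-1/4})$ in $\ell^2\ell^1$. Thus \eqref{c2} gives $\ell\lesssim\eta\,\ell$, and $\ell=0$. Finally, $v^n$ differs from the sum of the $\theta_k^nr_k$ over all fields by $O(n^{-1/4})$ in $\ell^2$. The proof of Theorems \ref{thm1} and \ref{thm2} is complete.
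\end{proof}

\section{Consequences}\label{sec5}

\subsection{On the instability in $\ell^1$ and the optimality of the rates}

\begin{proof}[Proof of Corollary \ref{coro1}]
Let $k$ be a linearly degenerate field with $m_k\ne0$. We have shown that $\theta_k^n=m_k\G_k^n+o(n^{-1/8})$ in $\ell^2$, which gives the lower bound in $\ell^2$. Let $\psi\ge0$ be a nonzero smooth function supported in $(1,2)$, and let $\varphi^n$ be the sequence with Fourier transform $\widehat L_k(\xi)^n\psi(n^{1/4}\xi)$. Plancherel's theorem gives $\|\varphi^n\|\lesssim n^{-1/8}$ and $(\G_k^n,\varphi^n)_{\ell^2}\ge c\,n^{-1/4}$. Hence $|(\theta_k^n,\varphi^n)_{\ell^2}|\ge c\,n^{-1/4}$ for large $n$.

In the Fourier integral for $\varphi_j^n$, the phase $n\arg\widehat L_k(\xi)-j\xi$ has a second derivative of size $n^{3/4}$, and the amplitude has uniformly bounded variation. Van der Corput's lemma gives $\|\varphi^n\|_\infty\lesssim n^{-3/8}$. Therefore $\|v^n\|_1\ge c\,\|\theta_k^n\|_1\ge c\,n^{1/8}$.

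Now suppose, in Theorem \ref{thm1}, that $\|v^n\|=O(n^{-1/4-t})$ for some $t\in(0,1/10)$. Let $\psi$ be smooth and compactly supported, with $\psi(0)=1$, and let $Y:=n^{1/2-t}$. The sum $\sum_j\psi((j-a_km)/Y)\,l_kv_j^m$ changes by $O(Y^{-5/2}\|v^m\|+Y^{-1}\|v^m\|^2)$ at step $m$. Its total change over $0\le m<n$ thus tends to $0$ as $n\to\infty$. Its value at $m=0$ tends to $m_k$, while its value at $m=n$ is $O(Y^{1/2}\|v^n\|)$, which tends to $0$. Hence all the $m_k$ vanish.
\end{proof}

\subsection{Weak stationary shocks of the Lax-Wendroff scheme}

The computation below extends to systems the scalar spectral analysis of \cite{CF}.

\begin{proof}[Proof of Corollary \ref{coro2}]
Let $\varsigma:=\max|u^\pm-u_*|$. In this proof, constants are uniform with respect to $\varsigma$ and $z$, the index $k$ runs from $1$ to $d$, and the superscripts $\pm$ indicate the end state. Assumption \ref{hyp1} holds at $u^\pm$, since $0<|a_k^\pm|<1$. Let $A^\pm:={\rm d}f(u^\pm)$ and $A_j:={\rm d}f((\ub_j+\ub_{j+1})/2)$. With $y_j:={\rm d}f(\ub_j)x_j$, the equation $\cL x=zx$ reads:
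\begin{equation}\label{eig}
(z-1)x_j+\varphi_j-\varphi_{j-1}=0\,,\qquad\varphi_j:=\tfrac12(1+A_j)y_j+\tfrac12(1-A_j)y_{j+1}\,.
\end{equation}

\emph{The case $|z|\ge1$, $z\ne1$.} Let $\varpi:=z/(z-1)$, so that ${\rm Re}\,\varpi\ge1/2$. With the principal square root, we set:
$$
\varrho(a):=\sqrt{1-a^2+a^2\varpi^2}\,,\qquad t(a):=a\varpi+\varrho(a)\,.
$$
For a constant scalar coefficient $a$, the geometric solutions of \eqref{eig} are given by:
$$
y_j=\Big(1-\frac t{1+a}\Big)\varphi_j\,,\qquad y_{j+1}=\Big(1+\frac t{1-a}\Big)\varphi_j\,,\qquad t^2-2a\varpi t=1-a^2\,.
$$
The two roots are $t(a)$ and $-t(-a)$. By dissipativity, the ratio $y_{j+1}/y_j$ never has modulus $1$. Letting $z\to\infty$, we see that the first root gives the solution that decays at $-\infty$, and the second root the one that decays at $+\infty$. A solution of \eqref{eig} in $\ell^2$ therefore satisfies:
$$
y_0=\big(1-(1+A^-)^{-1}t(A^-)\big)\varphi_0\,,\qquad y_1=\big(1-(1-A^+)^{-1}t(-A^+)\big)\varphi_0\,,
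$$
and it vanishes if $\varphi_0=0$. The definition of $\varphi_0$ becomes:
\begin{equation}\label{lop}
(1+A_0)(1+A^-)^{-1}t(A^-)\varphi_0+(1-A_0)(1-A^+)^{-1}t(-A^+)\varphi_0=0\,.
\end{equation}
Let $t_k^\pm:=t(\mp a_k^\pm)$, $c_k^\pm:=l_k^\pm\varphi_0$ and $X:=\sum_k(|t_k^-c_k^-|+|t_k^+c_k^+|)$. From \eqref{lop}, we get:
\begin{equation}\label{lop2}
t_k^-c_k^-+t_k^+c_k^+=O(\varsigma X)\,,\qquad c_k^+-c_k^-=O(\varsigma|\varphi_0|)\,.
\end{equation}

All the numbers $\varrho(a)$ lie in the same closed quadrant as $\varpi$, and $t(a)t(-a)=1-a^2$. For $a>0$ bounded away from $1$, it follows that $|t(a)|\asymp1+a|\varpi|$ and $|t(-a)|\lesssim1$. Consequently, $\min_\pm|t_k^\pm|\lesssim\max_\pm|t_i^\pm|$ for all $k$ and $i$. For any choice of one sign for each $i$, we also have $|\varphi_0|\lesssim\sum_i|c_i^\pm|$. Hence:
\begin{equation}\label{lop3}
\big(1+\min_\pm|t_k^\pm|\big)\,|\varphi_0|\lesssim X\,.
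\end{equation}
Moreover, $|t_k^-|+|t_k^+|\lesssim|t_k^-+t_k^+|$. For $k=q$, this holds because both numbers lie in the same quadrant. For $k\ne q$, it holds because $t_k^-+t_k^+=\varrho(a_k^-)+\varrho(a_k^+)+O(\varsigma|\varpi|)$ and $|\varrho(a_k^\pm)|\asymp|\varpi|$.

In the first relation of \eqref{lop2}, we replace the coefficient $c_k^\pm$ of the smaller $t_k^\pm$ by $c_k^\mp$. By \eqref{lop3}, this costs $O(\varsigma X)$. We conclude that $X\lesssim\varsigma X$. For small $\varsigma$, this gives $X=0$ and $\varphi_0=0$.

\emph{The case $z=1$.} A solution in $\ell^2$ has $\varphi_j=0$ for all $j$. On each side, its components satisfy $y_{j+1}=-\frac{1+a}{1-a}\,y_j$. Thus $y_0$ and $y_1$ are combinations of incoming vectors, subject only to:
$$
(1+A_0)y_0+(1-A_0)y_1=0\,.
$$
This system has $d$ equations and $d+1$ unknowns. In the limit $\varsigma=0$, it has rank $d$ and its kernel is spanned by $(r_q,-r_q)$. For small $\varsigma$, the kernel of $\cL-1$ is therefore spanned by one real sequence $V$, for which $y_0=r_q+O(\varsigma)$ and $y_1=-r_q+O(\varsigma)$. Summing the geometric series gives:
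$$
\sum_jV_j=\tfrac12(A^-)^{-1}(1+A^-)y_0+\tfrac12(A^+)^{-1}(1-A^+)y_1=\tfrac12\Big(\frac1{a_q^-}+\frac1{|a_q^+|}\Big)\big(r_q+O(\varsigma)\big)\,.
$$
The outgoing vectors are $r_k+O(\varsigma)$ for $k\ne q$, so they form a basis together with $\sum_jV_j$.
\end{proof}

\end{document}
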